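\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dynamical delocalization in 2D Chern insulators\\ with arbitrary single-site distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
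Panati, Rojas-Molina and Rossi showed that every energy in a non-trivial gap of a 2D Chern insulator becomes dynamically delocalized at some disorder strength, if the single-site distribution is H\"older continuous. We remove the continuity assumption. For arbitrary bounded distributions, Bernoulli included, a transition occurs at all energies of the gap outside a set of Hausdorff dimension zero, provided that the zeros of the potential are subcritical for percolation. Under a mild condition on the hopping, satisfied by the Haldane model, the transition is dynamical delocalization, with unbounded moments of the position operator. The exceptional set is empty for distributions that are log-H\"older continuous of every order. An example with an orbital-dependent potential shows that it cannot be omitted in general. We also prove that distinct phases are separated, in the energy-disorder plane, by a connected subset of the closure of the critical set.
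\end{abstract}

\section*{Introduction}

The Hall conductance of a planar insulator is an integer, and it should not change while the states at the Fermi energy remain localized. Read backwards, this principle forces delocalization between phases with different Chern numbers. When the parameter being varied is the Fermi energy, the argument is classical and needs little from the distribution of the disorder \cite{BES,AG,GKS07,GKS09}; see also \cite{EGS,BSS}.

The disorder strength $\la$ is a harder parameter. Constancy of the Chern character under deformations of the Hamiltonian was obtained in \cite{RS,PLB} from fractional moment bounds. Recently Panati, Rojas-Molina and Rossi \cite[Thms.~1.6 and 1.7]{PRR} showed that a curve in the $(E,\la)$ plane joining two different phases contains a point of dynamical delocalization, even where the spectral gaps have closed. They assume that the single-site distribution is H\"older continuous. This leaves out binary alloys, for which the transition has been studied numerically \cite{DQ}.

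The obstacle is that localization at $(E,\la)$ concerns an interval of energies at one value of $\la$. To pass to neighbouring values one runs a multiscale analysis, which requires a Wegner estimate. The substitutes developed for Bernoulli variables \cite{BK,DS,LLZ} rest on unique continuation theorems for the Laplacian, and we do not know them for the hopping of a Chern insulator. The obstacle is not only technical: without regularity, the Chern number can change along a line on which every point is localized (Proposition~\ref{example}).

Our purpose is to show that such lines are extremely rare. Theorem~\ref{main} extends delocalization in the disorder parameter to arbitrary bounded distributions, for all energies outside a set of Hausdorff dimension zero. Theorem~\ref{shift} treats every energy, for almost every translate of the distribution, and Theorem~\ref{curve} treats general curves. To our knowledge these are the first such results for distributions with atoms.

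The proof has two parts. First, a Wegner estimate always holds on average over the energy, with respect to any moderately continuous measure. It follows that the Chern character is stable under $\la_k\to\la_0$ at almost every localized energy. Removing energies as a replacement for a Wegner estimate is a known device, see Kr\"uger \cite{Kr}. However, the discarded set depends on $\la_0$ and on the sequence, and there are uncountably many of these. The second part is a Baire category argument. It shows that a localized line with non-constant Chern character must jump at one of \emph{countably many} values of $\la$, which do not depend on the line.

Section~\ref{setting} contains the statements and their application to the Haldane model. Section~\ref{chern} collects properties of the Chern character, and Section~\ref{msa} develops the multiscale analysis. The main theorems are proved in Section~\ref{proofs}, and the example is constructed in Section~\ref{exsec}. Two technical lemmas are proved in the Appendix.

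\section{Setting and main results}\label{setting}

{\bf Notation:} We identify the Bravais lattice with $\Z^2$ and work on $\ell^2(\Z^2;\C^n)$, with canonical basis $\delta_{x,i}$ and position operators $X_1,X_2$. We write $|x|=\max(|x_1|,|x_2|)$, $\La_L(x)=\{y:|y-x|\le L\}$, $\La_L=\La_L(0)$ and $\langle X\rangle=(1+X_1^2+X_2^2)^{1/2}$. The indicator of a set $A$, and the corresponding projection, is $\chi_A$. We put $\chi_x=\chi_{\{x\}}$ and
\[
\theta_L=1-\chi_{\La_L}.
\]
The $n\times n$ blocks of an operator $A$ are $A(x,y)$, and $\norm{A}_2$ is its Hilbert--Schmidt norm. For a finite measure $\mu$ on $\R$ let $S_\mu(\eps)=\sup_u\mu([u,u+\eps])$. Positive constants $C,c$ may change from line to line.

\subsection{Ergodic setting}

Let $H_\la=H_{\la,\omega}=H_0+\la V_\omega$ with $H_0$ bounded and self-adjoint. We set $P_{E,\la}=\chi_{(-\infty,E]}(H_\la)$ and $P^-_{E,\la}=\chi_{(-\infty,E)}(H_\la)$. The following hypotheses are always in force.
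\begin{enumerate}[label=$(\mathrm P_{\arabic*})$]
\item $H_0$ commutes with the magnetic translations $(T_x\psi)(y)=e^{-iB\,x\wedge y}\psi(y-x)$, $x\in\Z^2$, for some $B\in\R$.
\item $H_0(x,y)=0$ if $|x-y|>r$, for some integer $r\ge1$.
\item There is an open interval $\G$, disjoint from $\sigma(H_0)$, such that $P_{E,0}$ has non-zero Chern character (Definition~\ref{defch}) for $E\in\G$.
\item $V_\omega\delta_{x,i}=\omega_{x,i}\delta_{x,i}$, where the $\omega_{x,i}$ are independent and $\omega_{x,i}$ has a compactly supported law $\rho_i$.
\end{enumerate}
The model of \cite{PRR} is the case $\rho_1=\dots=\rho_n$. Nothing else is required of the $\rho_i$. Bounded Borel functions of $H_\la$ are \emph{covariant}: conjugation by $T_x$ amounts to a shift of $\omega$.

Three further conditions will be invoked explicitly. Call two orbitals $(x,i)$, $(y,j)$ adjacent if $\langle\delta_{x,i},H_0\delta_{y,j}\rangle\ne0$. The connected components of $Z_\omega=\{(x,i):\omega_{x,i}=0\}$ are called \emph{clusters}.
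\begin{enumerate}
\item[(S)] The probability that a cluster meets both the origin and the complement of $\La_L$ decays exponentially in $L$.
\item[(U)] The convex hull of $\mathcal S=\{0\}\cup\{x:H_0(0,x)\neq0\}$ has a vertex $\xi\neq0$ with $H_0(0,\xi)$ invertible.
\item[$(\mathrm R_0)$] $S_{\rho_i}(\eps)=O(|\log\eps|^{-\kappa})$ as $\eps\to0$, for all $i$ and all $\kappa>0$.
\end{enumerate}
Condition (S) only concerns the atoms at zero, on which $\la$ has no effect. It holds if $\max_i\rho_i(\{0\})$ is below the site percolation threshold of the hopping graph \cite{AV}, and trivially if these atoms are absent. Condition $(\mathrm R_0)$ implies (S) and is weaker than the H\"older condition of \cite{PRR}.

\subsection{Main results}

\begin{dfn}\label{defch}
A covariant family of orthogonal projections $P$ is \emph{Sobolev} if $\E\norm{\langle X\rangle P\chi_0}_2^2<\infty$. Its Chern character is then
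\begin{equation}\label{ch}
\Ch(P)=2\pi i\,\E\Tr\big(\chi_0[PX_1P,PX_2P]\chi_0\big)=-4\pi\operatorname{Im}\E\Tr\big((X_1P\chi_0)^*PX_2P\chi_0\big).
\end{equation}
\end{dfn}
Since $[PX_1P,PX_2P]=P[[X_1,P],[X_2,P]]P$, this is the usual trace per unit volume, as in \cite{BES,PRR}. We use the notion of localization of \cite{PRR}.

\begin{dfn}
$H_\la$ exhibits \emph{dynamical localization} (DL) at $E$ if there are an open interval $I\ni E$ and $C,m>0$, $\beta\in(0,1]$ such that
\[
\E\sup_{E'\in I}\norm{P_{E',\la}(0,x)}\le Ce^{-m|x|^\beta}\qquad(x\in\Z^2).
\]
Otherwise it exhibits \emph{dynamical delocalization} (DD) at $E$. The point $(E,\la)$ is \emph{insulating} if DL holds at $E$ and $\Ch(P_{E,\la})=\Ch(P^-_{E,\la})$. It is \emph{critical} otherwise.
\end{dfn}

A critical point without DD would be an exactly flat band that carries a Chern number. Such bands are ruled out in several settings \cite{CMST,BDF}. For us, Lemma~\ref{dos} gives $P_{E,\la}=P_{E,\la}^-$ almost surely under either of two conditions, so that
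\begin{equation}\label{critDD}
\text{if (U) holds, or if no $\rho_i$ has atoms, then ``critical'' is the same as DD.}
\end{equation}
Transport is measured, for $0\le g\in C_c^\infty(\R)$, by the moments of \cite{GK},
\[
\mathcal M_\la(p,g,T)=\frac2T\int_0^\infty e^{-2t/T}\,\E\norm{\langle X\rangle^{p/2}e^{-itH_\la}g(H_\la)\chi_0}_2^2\,dt .
\]
Using the operator norm here would change $\mathcal M_\la$ by a factor of at most $n$.

\begin{thm}\label{main}
Assume {\rm(S)}.
\begin{enumerate}
\item There is a Borel set $\mathcal E\subset\G$ of Hausdorff dimension zero such that, for every $E\in\G\setminus\mathcal E$, the point $(E,\la^*)$ is critical for some $\la^*\in(0,\infty)$.
\item If $(\mathrm R_0)$ holds, one can take $\mathcal E=\emptyset$.
\item If {\rm(U)} holds, then for all $E\in\G$ outside a set of Hausdorff dimension zero there are $\la^*>0$ and $p_0<\infty$ such that $H_{\la^*}$ exhibits DD at $E$ and
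\begin{equation}\label{transport}
\limsup_{T\to\infty}\frac{\mathcal M_{\la^*}(p,g,T)}{(\log T)^{\gamma}}=\infty
\end{equation}
for all $p\ge p_0$, $0\le\gamma<\frac p2-3$, and all $g$ equal to $1$ near $E$. For Lebesgue-almost every $E\in\G$ one can take $p_0=144$.
\end{enumerate}
\end{thm}

Any prescribed energy can be reached by perturbing the distribution instead. Condition (S) is then not needed.

\begin{thm}\label{shift}
Fix $E\in\G$. For all $v\in\R$ outside a set of Hausdorff dimension zero, the model $H_0+\la(V_\omega-v)$ has a critical point $(E,\la^*)$ with $\la^*\in(0,\infty)$.
\end{thm}

Let $\overline{\mathcal D}$ be the closure of the set of critical points in the half-plane $\R\times(0,\infty)$.

\begin{thm}\label{curve}
Let $(E(t),\la(t))$, $t\in[0,1]$, be a continuous curve in $\R\times(0,\infty)$ whose endpoints are insulating and have different Chern characters.
\begin{enumerate}
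\item For all sufficiently small $|s|$, with $s$ outside a set of Hausdorff dimension zero, the translate $(E(t)+s,\la(t))$ contains a critical point.
\item If $(\mathrm R_0)$ holds, the curve itself contains a point of DD.
\item The curve always meets $\overline{\mathcal D}$. If its endpoints are not in $\overline{\mathcal D}$, a single connected component of $\overline{\mathcal D}$ separates them.
\end{enumerate}
\end{thm}

Part 3 is a weak form of the continuous transition line conjectured in \cite[Fig.~1(a)]{PRR}. Under our hypotheses the exceptional sets cannot be dispensed with.

\begin{prop}\label{example}
There is a model satisfying $(\mathrm P_1)$--$(\mathrm P_4)$ and {\rm(S)}, with $n=4$, $\rho_1=\rho_2=\delta_{-1}$, $\rho_3=\rho_4=\delta_1$ and $0\in\G$, for which $(0,\la)$ is insulating for every $\la>0$.
\end{prop}

\begin{rmk}
For H\"older distributions, Theorems~\ref{main}(2) and \ref{curve}(2) recover the points of DD in \cite[Thms.~1.6 and 1.7]{PRR}. The power-law bounds stated there then follow from \cite{GK}, as in that paper. The argument in \cite[Section 4]{PRR} passes from pointwise to uniform decay along the curve by maximizing over the curve parameter. The maximizer depends on the lattice site, so that step needs an additional argument. Our proof does not use it.
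\end{rmk}

\begin{rmk}
Some questions remain open. The potential in Proposition~\ref{example} is deterministic and orbital-dependent, and we do not know whether exceptional energies exist when $\rho_1=\dots=\rho_n$. For singular laws we obtain only the logarithmic bound \eqref{transport}, not a power law. Finally, we do not exclude flat Chern bands outside the cases in \eqref{critDD}.
\end{rmk}

\subsection{An example: the Haldane model with binary disorder}

Let $H_{\rm Hal}$ be the Haldane Hamiltonian \cite{Hal} with parameters $t_1,t_2>0$, $\phi=\pm\frac\pi2$ and $|M|<3\sqrt3\,t_2$, represented on $\ell^2(\Z^2;\C^2)$ as in \cite[Sections 1.3 and 5]{PRR}. It has a gap $\G\ni0$ with Chern character $\pm1$. The set $\mathcal S$ consists of the origin and the six vertices $\pm(1,0),\pm(0,1),\pm(1,1)$ of a hexagon. The hopping matrices at $\pm(1,1)$ are diagonal with entries of modulus $t_2$, so (U) holds. Each orbital has nine neighbours, and counting self-avoiding paths gives (S) whenever $\rho(\{0\})<\frac18$.

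\begin{crl}
Let $H_0=H_{\rm Hal}$ and $\rho_1=\rho_2=\rho$, where $\rho$ is any compactly supported law with $\rho(\{0\})<\frac18$. For all $E\in\G$ outside a set of Hausdorff dimension zero, there is $\la^*>0$ for which DD at $E$ and \eqref{transport} hold. If $\rho$ is supported in $\{-1,1\}$, then
\[
\dist(E,\sigma(H_{\rm Hal}))\le\la^*\le\norm{H_{\rm Hal}-E}.
\]
\end{crl}

This follows from Theorem~\ref{main}(3), since for $\pm1$ disorder and $\la$ outside the stated range $E$ lies in a spectral gap.

\section{Continuity and quantization of the Chern character}\label{chern}

\subsection{Preliminary facts}

We take the following theorem from \cite{BES}; for matrix-valued models see \cite[Thm.~2]{PLB} and \cite[Section 6.5]{PS}.

\begin{prop}\label{quant}
If $P_{E,\la}$ is Sobolev, then $\Ch(P_{E,\la})\in\Z$.
\end{prop}

\begin{lemma}\label{conv}
Let $P_k,P$ be covariant projections with $\E\norm{(P_k-P)\chi_0}_2^2\to0$. Suppose that $\sup_k\E\norm{\theta_LP_k\chi_0}_2^2\le CL^{-2-\eps}$ for some $\eps>0$ and all $L\ge1$. Then all these projections are Sobolev, and $\Ch(P_k)\to\Ch(P)$.
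\end{lemma}

\begin{proof}
The tail bound passes to $P$. Dyadic summation gives $\E\norm{\langle X\rangle\theta_LP_k\chi_0}_2^2\le CL^{-\eps}$, and the same for $P$. Hence $X_jP_k\chi_0\to X_jP\chi_0$ in the Hilbert space of square-integrable random Hilbert--Schmidt operators. Left multiplication by $P_k$ is a contraction on this space. It converges strongly to multiplication by $P$, because by covariance it converges on bounded random operators with range in a finite box, and these are dense. Now use the last expression in \eqref{ch}.
\end{proof}

If $\dist(E,\sigma(H_{\la,\omega}))$ is bounded below uniformly in $\omega$, the Combes--Thomas estimate \cite[Thm.~10.5]{AW} and the Riesz formula show that $(E,\la)$ is insulating. They also show that the Fermi projection is norm continuous and uniformly exponentially decaying near such a point. Thus, as in \cite{PRR},
\begin{equation}\label{weak}
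\Ch(P_{E,\la})=\Ch(P_{E,0})\ne0\qquad\text{for $E\in\G$ and $\la$ small, depending on $E$.}
\end{equation}

Let $\nu_\la(A)=\E\Tr(\chi_0\chi_A(H_\la)\chi_0)$ be the density of states. The two bounds below are of a familiar kind \cite{CHK,CS,BKl}. We prove them in Appendix~\ref{appA}.

\begin{lemma}\label{dos}
Let $\la>0$.
\begin{enumerate}
\item If $H$ is $H_\la$ or its restriction to a box containing $x$, then
\[
\E\langle\delta_{x,i},\chi_{[E-\eps,E+\eps]}(H)\delta_{x,i}\rangle\le11\,S_{\rho_i}(\eps/\la).
\]
\item If {\rm(U)} holds, then $S_{\nu_\la}(\eps)\le C_\la/|\log\eps|$ for $0<\eps\le\frac12$.
\end{enumerate}
\end{lemma}

\subsection{Tame points}

We treat DL and slow transport together. Fix $\alpha\in[0,1]$.
\begin{itemize}
\item If $\alpha>0$, the \emph{scale function of type $\alpha$} is $R(L)=L^{6/\alpha}$. A finite measure $\mu$ is \emph{$\alpha$-regular} if $S_\mu(\eps)=O(\eps^\alpha)$.
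\item The scale functions of type $0$ are $R(L)=\exp(L^\zeta)$ with $0<\zeta\le\frac1{20}$. A finite measure $\mu$ is \emph{$0$-regular} if $S_\mu(\eps)=O(|\log\eps|^{-\kappa})$ for every $\kappa$.
\end{itemize}
In both cases, for large $L$, any fixed $a>0$ and $\alpha$-regular $\mu$,
\begin{equation}\label{R}
R(L)\ge L^6,\qquad R(50L)\le R(L)^{5/4},\qquad S_\mu(a/R(L))=O(L^{-6}).
\end{equation}

\begin{dfn}
The point $(E,\la)$ is \emph{$\alpha$-tame} if there are an open interval $I\ni E$, a bounded Borel function $g$ equal to $1$ on $I$, a scale function $R$ of type $\alpha$, and $C,\eps>0$ such that, for all $L,T\ge1$,
\begin{gather}
\sup_{E'\in I}\E\norm{\theta_LP_{E',\la}\chi_0}_2^2\le CL^{-2-\eps},\tag{T1}\\
\int_\R e^{-|t|/T}\,\E\norm{\theta_Le^{-itH_\la}g(H_\la)\chi_0}_2\,dt\le CT^2R(L)^{-12},\tag{T2}\\
\Ch(P_{E,\la})=\Ch(P^-_{E,\la}).\tag{T3}
\end{gather}
\end{dfn}

\begin{lemma}\label{tame}
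\begin{enumerate}
\item An insulating point is $\alpha$-tame for every $\alpha\in[0,1]$.
\item For fixed $\la$, the set of $E$ such that $(E,\la)$ is $\alpha$-tame is open, and $\Ch(P_{E,\la})$ is locally constant on it. The same holds for insulating points.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Condition (T1) follows from DL and $\norm{P(0,x)}\le1$. Choose $a<E<b$ in the interval of DL, and put $I=(a,b)$, $g=\chi_{(a,b]}$. Integration by parts gives
\[
e^{-itH_\la}g(H_\la)=e^{-itb}P_{b,\la}-e^{-ita}P_{a,\la}+it\int_a^be^{-itu}P_{u,\la}\,du .
\]
So the expectation in (T2) is at most $C(1+|t|)\sum_{|x|>L}e^{-m|x|^\beta}$. This gives (T2), with $\zeta=\beta/20$ when $\alpha=0$.

2. The projection $P_{E',\la}$ converges strongly to $P_{E,\la}$ as $E'\downarrow E$, and to $P^-_{E,\la}$ as $E'\uparrow E$. By Lemma~\ref{conv}, Proposition~\ref{quant} and (T3), $\Ch(P_{E',\la})$ is constant for $E'$ near $E$. Taking left limits again gives (T3) at these $E'$. The other conditions are open in $E$ by definition.
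\end{proof}

The next lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{slow}
Assume {\rm(U)}. Let $\alpha\in(0,1]$, $p\ge144/\alpha$, $0\le\gamma<\frac p2-3$, and let $0\le g\in C_c^\infty(\R)$ equal $1$ near $E$. If $\mathcal M_\la(p,g,T)=O((\log T)^\gamma)$ as $T\to\infty$, then $(E,\la)$ is $\alpha$-tame.
\end{lemma}

\section{Multiscale analysis with an averaged Wegner estimate}\label{msa}

Fix $\alpha$ and a scale function $R$ of type $\alpha$. For a box $\La$, let $H_\La$ be the restriction of $H=H_\la$ to $\La$. We write $G_\La(z)=(H_\La-z)^{-1}$ and $P_\La=\chi_{(-\infty,E]}(H_\La)$, both extended by zero, and $G(z)=(H-z)^{-1}$.

\begin{dfn}
Let $L\ge r$ be an integer. A site $x$ is \emph{$L$-good} for $(E,\la)$ if, with $\La=\La_{3L}(x)$,
\begin{gather}
\dist(E,\sigma(H_\La))>1/R(L),\tag{G1}\\
\sup_{\eta\in\R}\norm{(1-\chi_{\La_{2L}(x)})G_\La(E+i\eta)\chi_{\La_L(x)}}<1/R(L).\tag{G2}
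\end{gather}
We denote by $w_L(E,\la)$ the probability that (G1) fails, and by $q_L(E,\la)$ the probability that $x$ is not $L$-good. Neither depends on $x$. Given $L_0$, put $L_j=50^jL_0$. The point $(E,\la)$ is \emph{$L_0$-nonresonant} if $w_{L_j}(E,\la)\le\frac12L_j^{-3}$ for all $j\ge0$, and \emph{$L_0$-resonant} otherwise.
\end{dfn}

Call a finite measure $\mu$ on $\R$ \emph{$\alpha$-admissible} if it is $\alpha$-regular, or if all the $\rho_i$ are $\alpha$-regular. In the second case every finite measure, and in particular every Dirac mass, is admissible.

\begin{lemma}\label{wegner}
Let $\mu$ be $\alpha$-admissible and $a>0$. There is $C$ such that, for all large $L_0$ and all $e\in\R$, $d\ge a$, $\la\ge a$,
\[
\mu\{s:(e+sd,\la)\text{ is $L_0$-resonant}\}\le C/L_0 .
\]
\end{lemma}

\begin{proof}
We claim that $\int w_L(e+sd,\la)\,\mu(ds)\le CL^{-4}$. If $\mu$ is regular, integrate first in $s$. There are $O(L^2)$ eigenvalues, and each contributes at most $S_\mu(2/(aR(L)))=O(L^{-6})$. If the $\rho_i$ are regular, sum Lemma~\ref{dos}(1) over the box. Chebyshev's inequality now bounds the measure in the statement by $\sum_jCL_j^{-1}$.
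\end{proof}

\subsection{The induction on scales}

The induction is a variant of the fixed-energy multiscale analysis of \cite{FS,Sp,vDK}. We give it in full because its constants must not depend on the potential.

\begin{prop}\label{induction}
There are $L_*$ and $C$, depending only on $H_0$ and $R$, with the following property. If $L_0\ge L_*$, the point $(E,\la)$ is $L_0$-nonresonant, and $q_{L_0}(E,\la)\le L_0^{-3}$, then
\begin{equation}\label{local}
\E\norm{(P_{E,\la}-P_{\La_{3L_j}})\chi_0}_2^2\le CL_j^{-3}\qquad(j\ge0).
\end{equation}
In particular $\E\norm{\theta_LP_{E,\la}\chi_0}_2^2\le C'L^{-3}$ for $L\ge1$, with $C'$ depending only on $H_0,R,L_0$.
\end{prop}

\begin{proof}
\emph{Step 1: $q_{L_j}\le L_j^{-3}$ for all $j$.} Let $L=L_j$, $L'=50L$, $\La'=\La_{3L'}$, and write $A(a,b)=\{x:aL\le|x|\le bL\}$. Suppose that (G1) holds for $\La'$ at scale $L'$. Suppose also that, for $k=67$ or for $k=100$, all sites of $L\Z^2\cap A(k-13,k+13)$ are $L$-good. We show that the origin is $L'$-good.

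Let $z=E+i\eta$ and $u=G_{\La'}(z)\varphi$, with $\varphi$ a unit vector supported in $\La_{L'}$. Then $\norm u\le R(L')$. For one of the good sites $y$, the box $\La=\La_{3L}(y)$ lies in $\La'\setminus\La_{L'}$. Therefore
\[
\chi_\La u=-G_\La(z)\chi_\La H_0(1-\chi_\La)u .
\]
The vector to which $G_\La(z)$ is applied vanishes on $\La_{2L}(y)$ and depends only on $\chi_{\La_{4L}(y)}u$. The adjoint of (G2) thus gives
\[
\norm{\chi_{\La_L(y)}u}\le\norm{H_0}R(L)^{-1}\norm{\chi_{\La_{4L}(y)}u}.
\]
For integers $a\le b$, the boxes $\La_L(y)$ with $y\in L\Z^2\cap A(a,b)$ cover $A(a,b)$. Each site lies in at most $81$ of the boxes $\La_{4L}(y)$. Summing squares, we obtain
\[
\norm{\chi_{A(a,b)}u}\le9\norm{H_0}R(L)^{-1}\norm{\chi_{A(a-4,b+4)}u}\qquad(k-13\le a\le b\le k+13).
\]
Four iterations give $\norm{\chi_{A(k-1,k+1)}u}\le CR(L)^{-4}R(L')$. Moreover
\[
(H_{\La'}-z)\theta_{kL}u=[H_0,\theta_{kL}]\chi_{A(k-1,k+1)}u .
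\]
Since $kL\le2L'$, it follows from \eqref{R} that
\[
\norm{\theta_{2L'}u}\le CR(L')^2R(L)^{-4}\le CR(L)^{-3/2}<R(L')^{-1}
\]
for large $L$, uniformly in $\eta$ and $\varphi$. This is (G2) at scale $L'$.

The events concerning $k=67$ and $k=100$ depend on the potential in the disjoint sets $A(51,83)$ and $A(84,116)$. Each involves fewer than $10^5$ sites $y$. By independence,
\[
q_{L'}\le w_{L'}+(10^5q_L)^2\le\tfrac12L'^{-3}+10^{10}L^{-6}\le L'^{-3}.
\]

\emph{Step 2: a good box determines the projection.} Let the origin be $L$-good, and put $\La=\La_{3L}$, $R=R(L)$. For $z=E+i\eta$ we have
\begin{equation}\label{W}
(H-z)G_\La(z)\chi_0=\chi_0+W(\eta),\qquad W(\eta)=\theta_{3L}H_0G_\La(z)\chi_0,
\end{equation}
and $\norm{W(\eta)}\le\norm{H_0}\min(R^{-1},|\eta|^{-1})$. For $\delta>0$ define $\phi_\delta$ by
\begin{equation}\label{arctan}
\chi_{(-\infty,0]}(u)=\frac12-\frac1\pi\arctan\frac u\delta+\phi_\delta(u).
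\end{equation}
Then $|\phi_\delta(u)|\le\min(1,\delta/|u|)$. Take $\delta=R^{-2}$. By (G1), $\norm{\phi_\delta(H_\La-E)}\le\delta R$. Applying $\phi_\delta(H-E)$ to \eqref{W} with $\eta=0$ gives $\norm{\phi_\delta(H-E)\chi_0}\le\delta R+\norm{H_0}/R$. For the remaining term in \eqref{arctan} we use
\[
\arctan\frac u\delta=\frac12\int_\delta^\infty\Big(\frac1{u-i\eta}+\frac1{u+i\eta}\Big)d\eta
\]
and the bound $\norm{(G(z)-G_\La(z))\chi_0}\le\norm{W(\eta)}/|\eta|$, which follows from \eqref{W}. Altogether,
\[
\norm{(P_{E,\la}-P_\La)\chi_0}\le\frac CR+C\int_\delta^\infty\min\Big(\frac1R,\frac1\eta\Big)\frac{d\eta}\eta\le C\,\frac{1+\log R}R\le CL^{-3/2}.
\]
If the origin is not good, we use $\norm{P_{E,\la}-P_\La}\le1$. With Step 1, this proves \eqref{local}. The last assertion follows because $\theta_{3L_j}P_{\La_{3L_j}}=0$.
\end{proof}

\subsection{The initial length scale}

The idea of deriving an initial estimate from slow transport is due to Germinet and Klein \cite{GK}. In the version below, the probability of a resonance is kept as a separate term.

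\begin{lemma}\label{initial}
Suppose that {\rm(T2)} holds for $H_\la$ with $I,g,R$, and let $J\subset I$ be compact. For all large $L$ and all $E\in J$,
\[
q_L(E,\la)<w_L(E,\la)+\tfrac12L^{-3}.
\]
\end{lemma}

\begin{proof}
Put $R=R(L)$, $\eta_0=\frac12R^{-3}$, and
\[
Y=\sup_{|\eta|\ge\eta_0}\norm{\theta_{2L}G(E+i\eta)\chi_{\La_L}}.
\]
Let $M=\sup_\omega\norm{H_{\la,\omega}}$ and $N=\lfloor L/4r\rfloor$. For $z=E+i\eta$ consider the polynomial
\[
\pi_z(u)=\Big(1-\frac{(u-z)(u-\bar z)}{(M+|z|)^2}\Big)^N .
\]
It satisfies $0\le\pi_z\le1$ on $[-M,M]$. On $[-M,M]\setminus I$ we have $|\pi_z(u)/(u-z)|\le Ce^{-cL}$, uniformly in $E\in J$ and $\eta$. Both $\pi_z(H)$ and $(1-\pi_z(H))G(z)$ are polynomials in $H$ of degree at most $2N$, so they have range at most $L/2$. Hence
\[
\norm{\theta_{2L}G(z)\chi_{\La_L}}=\norm{\theta_{2L}\pi_z(H)G(z)\chi_{\La_L}}\le Ce^{-cL}+\norm{\theta_{3L/2}G(z)g(H)\chi_{\La_L}}.
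\]
For $\pm\eta>0$ write $G(z)=\pm i\int_0^\infty e^{\pm it(z-H)}dt$, and sum over the sites of $\La_L$. Covariance and (T2) with $T=1/\eta_0$ give
\[
\E Y\le Ce^{-cL}+CL^2R^6R(L/2)^{-12}\le CL^2R^{-18/5},
\]
where we used $R(L/2)\ge R^{4/5}$, a consequence of \eqref{R}.

Now let $\La=\La_{3L}$ satisfy (G1). From
\[
G_\La(z)\chi_{\La_L}=\chi_\La G(z)\chi_{\La_L}+G_\La(z)H_0\theta_{3L}G(z)\chi_{\La_L}
\]
we get $\norm{\theta_{2L}G_\La(z)\chi_{\La_L}}\le(1+R\norm{H_0})Y$ for $|\eta|\ge\eta_0$. For $|\eta|<\eta_0$, the resolvent identity adds at most $\eta_0R^2=1/(2R)$. So (G2) holds unless $Y\ge cR^{-2}$. By Markov's inequality this has probability at most $CL^2R^{-8/5}=o(L^{-3})$.
\end{proof}

\subsection{Stability of the Chern character at almost every energy}

Let $\mathcal I\subset\R$ be an interval, and let $e:\mathcal I\to\R$ and $d,\la:\mathcal I\to(0,\infty)$ be continuous. Consider the family of curves
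\begin{equation}\label{family}
t\mapsto\Gamma_s(t)=\big(e(t)+s\,d(t),\,\la(t)\big),\qquad s\in\R .
\end{equation}
Let $U_t$ be the set of $s$ such that $\Gamma_s(t)$ is $\alpha$-tame, and let $c_t(s)$ be the Chern character at that point. By Lemma~\ref{tame}, $U_t$ is open and $c_t:U_t\to\Z$ is locally constant. The sets
\[
B(t_0,t)=\{s\in U_{t_0}\cap U_t:c_t(s)\ne c_{t_0}(s)\}
\]
are therefore open. We put $B(t_0,t)=\emptyset$ if $t\notin\mathcal I$.

\begin{prop}\label{stability}
If $t_k\to t_0$ in $\mathcal I$ and $\mu$ is $\alpha$-admissible, then $\mu(\liminf_kB(t_0,t_k))=0$.
\end{prop}

\begin{proof}
The set $U_{t_0}$ is a countable union of compact intervals $\mathcal J$, each mapped by $s\mapsto e(t_0)+sd(t_0)$ into an interval $I$ for which (T2) holds. Fix one such $\mathcal J$, use the corresponding $R$, and take $L_0$ large.

Let $s\in\mathcal J$. Suppose that $\Gamma_s(t_0)$ is $L_0$-nonresonant, and that so is $\Gamma_s(t_k)$ along a subsequence. We claim that the Chern characters at $\Gamma_s(t_k)$ and $\Gamma_s(t_0)$ agree for large $k$ in this subsequence.

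By Lemma~\ref{initial}, $q_{L_0}(\Gamma_s(t_0))<L_0^{-3}$. For fixed $\omega$, being $L_0$-good is an open condition on $(E,\la)$. Indeed the inequalities are strict, and under (G1) the resolvent is Lipschitz in $(E,\la)$ uniformly in $\eta$. By Fatou's lemma, $q_{L_0}(\Gamma_s(t_k))<L_0^{-3}$ for large $k$. So Proposition~\ref{induction} applies to the Fermi projections $P_k$ at $\Gamma_s(t_k)$ and $P$ at $\Gamma_s(t_0)$.

For fixed $j$, the finite-volume projections in $\La_{3L_j}$ converge whenever (G1) holds at $\Gamma_s(t_0)$. This has probability at least $1-L_j^{-3}$. By \eqref{local},
\[
\limsup_k\E\norm{(P_k-P)\chi_0}_2^2\le CL_j^{-3}\qquad\text{for every $j$.}
\]
Lemma~\ref{conv} and Proposition~\ref{quant} now prove the claim.

Thus, if $s\in\mathcal J\cap\liminf_kB(t_0,t_k)$, then either $\Gamma_s(t_0)$ is $L_0$-resonant, or $\Gamma_s(t_k)$ is $L_0$-resonant for all large $k$. By Lemma~\ref{wegner} and Fatou's lemma, the set of these $s$ has $\mu$-measure at most $C/L_0$. Let $L_0\to\infty$.
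\end{proof}

\subsection{Vanishing of the Chern character at strong disorder}

Let $\Sigma$ be the countable set of eigenvalues of restrictions of $H_0$ to finite sets of orbitals. If no $\rho_i$ has an atom at zero, put $\Sigma=\emptyset$ instead.

\begin{prop}\label{strong}
Assume {\rm(S)}, and let $L_0$ be large, depending only on $H_0$, $R$ and the constants in {\rm(S)}. If $E\notin\Sigma$, $\la_k\to\infty$, and all the points $(E,\la_k)$ are $L_0$-nonresonant, then $P_{E,\la_k}$ is Sobolev with $\Ch(P_{E,\la_k})=0$ for large $k$.
\end{prop}

\begin{proof}
Fix $\omega$ and a box $\La$, and let $h_\La$ be the restriction of $H_0$ to the orbitals of $Z_\omega$ in $\La$. Almost surely $E\notin\sigma(h_\La)$. On the other orbitals of $\La$, the compression of $H_\La-E-i\eta$ has an inverse of norm $O(1/\la)$, uniformly in $\eta$. The Schur complement formula gives, as $\la\to\infty$,
\[
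G_\La(E+i\eta)\to(h_\La-E-i\eta)^{-1}\oplus0\qquad\text{uniformly in $\eta$.}
\]
Since $H_\La/\la\to V_\omega\chi_\La$, the eigenvalues that do not converge to those of $h_\La$ tend to $\pm\infty$, and the total projection for those tending to $-\infty$ converges to $\chi_{\{V_\omega<0\}}\chi_\La$. Hence
\[
P_\La\to\chi_{\{V_\omega<0\}}\chi_\La+\chi_{(-\infty,E]}(h_\La).
\]

If no cluster meets both $\La_{L_0}$ and the complement of $\La_{2L_0}$, the operator in (G2) therefore tends to zero uniformly in $\eta$. By (S) and nonresonance,
\[
\limsup_kq_{L_0}(E,\la_k)\le\tfrac12L_0^{-3}+CL_0^2e^{-cL_0}<L_0^{-3}.
\]
So Proposition~\ref{induction} applies for large $k$. Define the covariant projection
\[
P_\infty=\chi_{\{V_\omega<0\}}+\bigoplus_{\text{clusters }\mathcal C}\chi_{(-\infty,E]}(H_0|_{\mathcal C}).
\]
The limit of $P_\La\chi_0$ is $P_\infty\chi_0$, unless a cluster meeting the origin leaves $\La$. By \eqref{local} and (S), $\E\norm{(P_{E,\la_k}-P_\infty)\chi_0}_2^2\to0$. Lemma~\ref{conv} gives $\Ch(P_{E,\la_k})\to\Ch(P_\infty)$.

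The operator $[P_\infty X_1P_\infty,P_\infty X_2P_\infty]$ is a direct sum of traceless finite blocks, one for each cluster. The norm of each block is bounded by a constant times the squared diameter of its cluster. Only clusters cut by the boundary of $\La_L$ contribute to the trace over $\La_L$, so the expectation of this trace is $O(L)$ by (S). By covariance it also equals $|\La_L|\Ch(P_\infty)/(2\pi i)$. Thus $\Ch(P_\infty)=0$, and Proposition~\ref{quant} concludes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{shift} and \ref{curve}}\label{proofs}

The following statement turns Proposition~\ref{stability} into information on whole curves.

\begin{thm}\label{constancy}
For every $\alpha\in[0,1]$ and every family \eqref{family} there is a Borel set $\mathcal N\subset\R$, null for all $\alpha$-admissible measures, with the following property. If $s\notin\mathcal N$ and all points of the curve $\Gamma_s$ are $\alpha$-tame, then the Chern character is constant on $\Gamma_s$.
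\end{thm}

\begin{proof}
For an open interval $J$ with rational endpoints and $m\in\Z$, let $F_{J,m}$ be the closure in $\mathcal I$ of
\[
\{t: J\subset U_t\text{ and }c_t=m\text{ on }J\}.
\]
We first observe that
\begin{equation}\label{closure}
t_0\in F_{J,m},\quad s\in J\cap U_{t_0}\quad\Longrightarrow\quad c_{t_0}(s)=m .
\end{equation}
Otherwise $c_{t_0}\ne m$ on an open interval $J'\subset J\cap U_{t_0}$, and $J'\subset B(t_0,t_k)$ along a sequence $t_k\to t_0$. This contradicts Proposition~\ref{stability} for Lebesgue measure on $J'$.

Let $\mathcal T$ be the set of points of $\mathcal I$ that are endpoints of a connected component of one of the sets $\mathcal I\setminus F_{J,m}$. This set is countable. By Proposition~\ref{stability}, the Borel set
\[
\mathcal N=\bigcup_{t_0\in\mathcal T}\ \bigcup_{\pm}\ \liminf_{k\to\infty}B\big(t_0,t_0\pm\tfrac1k\big)
\]
is null for every $\alpha$-admissible measure.

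Suppose that $s\in U_t$ for all $t$ and that $f(t)=c_t(s)$ is not constant. We show that $s\in\mathcal N$. The set $D$ of points near which $f$ is not constant is non-empty and closed in $\mathcal I$. The countably many closed sets $F_{J,m}$ with $s\in J$ cover $\mathcal I$, and $f=m$ on $F_{J,m}$ by \eqref{closure}. By Baire's theorem in $D$, there are such a set $F=F_{J,m}$ and a relatively open interval $O\subset\mathcal I$ with
\[
\emptyset\ne D\cap O\subset F .
\]
Since $O$ meets $D$, there is $t_1\in O$ with $f(t_1)\ne m$. Then $t_1\notin F$, so $t_1\notin D$. Move from $t_1$ towards a point of $D\cap O$, and let $t_0$ be the first point of $D$ encountered. Then $t_0\in F$ and $f(t_0)=m$. On the open interval between $t_0$ and $t_1$, the function $f$ equals $f(t_1)\ne m$, so this interval is disjoint from $F$. Hence $t_0\in\mathcal T$, and $s\in B(t_0,t_0\pm\frac1k)$ for one of the signs and all large $k$.
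\end{proof}

Frostman's lemma \cite[Thm.~8.8]{Mat} states that a Borel set of positive $\alpha$-dimensional Hausdorff measure, $\alpha>0$, carries a non-zero $\alpha$-regular measure. So a Borel set that is null for all $\alpha$-regular measures has Hausdorff dimension at most $\alpha$. This also holds for $\alpha=0$, because H\"older continuous measures are $0$-regular.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\alpha$, and take $\Gamma_s(t)=(s,t)$ on $\mathcal I=(0,\infty)$. Let $\mathcal N$ be given by Theorem~\ref{constancy}, and put
\[
\mathcal N'=\bigcap_{k\ge1}\{s\in U_k:c_k(s)\ne0\},\qquad\mathcal E_\alpha=\G\cap(\mathcal N\cup\mathcal N').
\]
Let $\mu$ be $\alpha$-admissible. Then $\mu(\Sigma)=0$, since either $\mu$ has no atoms or $\Sigma=\emptyset$. For $L_0$ large and $s\in\mathcal N'\setminus\Sigma$, Proposition~\ref{strong} shows that $(s,k)$ is $L_0$-resonant for all but finitely many $k$. Lemma~\ref{wegner} and Fatou's lemma give $\mu(\mathcal N')\le C/L_0$. Hence $\mu(\mathcal E_\alpha)=0$, and $\mathcal E_\alpha$ has dimension at most $\alpha$.

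Let $E\in\G\setminus\mathcal E_\alpha$. If $(E,\la)$ were $\alpha$-tame for every $\la>0$, the Chern character would be constant on this half-line, and non-zero by \eqref{weak}. This would give $E\in\mathcal N'$. So some point $(E,\la^*)$ is not $\alpha$-tame, and it is critical by Lemma~\ref{tame}(1).

Part 1 follows with $\mathcal E=\mathcal E_0$. Under $(\mathrm R_0)$ every Dirac mass is $0$-admissible, so $\mathcal E_0=\emptyset$, which is Part 2.

For Part 3, note that $\bigcap_{m\ge1}\mathcal E_{1/m}$ has dimension zero. If $E\in\G\setminus\mathcal E_{1/m}$, choose $\la^*$ such that $(E,\la^*)$ is not $\frac1m$-tame. Then DD holds by \eqref{critDD}, and Lemma~\ref{slow} gives \eqref{transport} with $p_0=144m$. Finally, $\mathcal E_1$ has Lebesgue measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
The model with potential $V_\omega-s$ at $(E,\la)$ is the original model at $(E+s\la,\la)$. We repeat the previous proof with $\alpha=0$ and $\Gamma_s(t)=(E+st,t)$. Except for countably many $s$, the potential $V_\omega-s$ almost surely has no zeros. Proposition~\ref{strong} then applies to it with $\Sigma=\emptyset$ and with a threshold for $L_0$ that does not depend on $s$. Lemma~\ref{wegner} is uniform for $d=\la=k\ge1$, so $\mathcal N'$ is again null for all $0$-regular measures. We conclude by applying \eqref{weak} to the potential $V_\omega-s$.
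\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Take $\Gamma_s(t)=(E(t)+s,\la(t))$ and $\alpha=0$. By Lemma~\ref{tame}(2), the endpoints of $\Gamma_s$ are insulating with different Chern characters when $|s|$ is small. If also $s\notin\mathcal N$, Theorem~\ref{constancy} provides a point of $\Gamma_s$ that is not $0$-tame, hence critical. This proves Part 1. Under $(\mathrm R_0)$ we have $\mathcal N=\emptyset$, and Part 2 follows from \eqref{critDD}.

Letting $s\to0$ outside $\mathcal N$ and using compactness, we see that the curve meets $\overline{\mathcal D}$. The same holds for every curve with these endpoints. If the endpoints are not in $\overline{\mathcal D}$, they therefore lie in different components of its complement. The half-plane is homeomorphic to $\R^2$, and a closed subset of $\R^2$ that separates two points has a component that separates them \cite[Ch.~V, Thm.~14.3]{New}.
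\end{proof}

\section{A change of Chern number without delocalization}\label{exsec}

\begin{proof}[Proof of Proposition \ref{example}]
Let $K=H_{\rm Hal}$ and $Q=\chi_{(-\infty,0)}(K)$, so that $\Ch(Q)=\pm1$. Put $\la_0=\frac12\min\sigma(K^2)>0$. For $\kappa\in\R$ define
\[
u(\kappa)=\begin{pmatrix}1-\kappa\\1+\kappa\end{pmatrix},\qquad h(\kappa)=\frac\kappa4\,u(\kappa)u(\kappa)^{T},\qquad\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
On $\C^2\otimes\ell^2(\Z^2;\C^2)$ let $H_0=h(K)+\la_0\tau$ and $V=-\tau$. The operator $H_0$ is periodic and of finite range, and $V$ has no zeros. We have $H_\la=h(K)+s\tau$ with $s=\la_0-\la\le\la_0$. By the spectral theorem it suffices to study $2\times2$ matrices, for which
\[
\det(h(\kappa)+s\tau)=s(\kappa^2-s),\qquad\Tr(h(\kappa)+s\tau)=\tfrac12\kappa(1+\kappa^2).
\]

If $s\ne0$, the determinant does not vanish for $\kappa\in\sigma(K)$. So $0$ lies in a spectral gap and $(0,\la)$ is insulating. For $0<s\le\la_0$ both eigenvalues have the sign of $\kappa$, so $P_{0,\la}=1\otimes Q$, with Chern character $\pm2$. In particular $(\mathrm P_3)$ holds. For $s<0$ the gap stays open as $s\to-\infty$, and the Chern character is $0$.

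It remains to consider $s=0$. The eigenvalues are $0$ and $\frac12\kappa(1+\kappa^2)$, so $0$ is an isolated point of $\sigma(H_{\la_0})$. Near $E=0$ the Fermi projection takes only the two values
\[
P^-_{0,\la_0}=\Pi(K)(1\otimes Q),\qquad P_{0,\la_0}=\Pi(K)(1\otimes Q)+1-\Pi(K),
\]
where $\Pi(\kappa)$ is the orthogonal projection onto $u(\kappa)$. Both decay exponentially, so DL holds at $0$. Since $u$ never vanishes, replacing $\Pi(K)$ by $\Pi(tK)$, $0\le t\le1$, deforms both through periodic projections with analytic Bloch fibres. At $t=0$ each has Chern character $\Ch(Q)$. Hence $(0,\la_0)$ is insulating as well.
\end{proof}

\appendix
\section{Bounds on the density of states}\label{appA}

\begin{proof}[Proof of Lemma \ref{dos}]
1. Let $z=E+i\eps$. By the Schur complement formula,
\[
\langle\delta_{x,i},(H-z)^{-1}\delta_{x,i}\rangle=(\la\omega_{x,i}-a-ib)^{-1},
\]
where $a\in\R$ and $b\ge\eps$ do not depend on $\omega_{x,i}$. Also $\chi_{[E-\eps,E+\eps]}(u)\le2\eps\operatorname{Im}(u-z)^{-1}$. Split the range of $\la\omega_{x,i}-a$ into the intervals $[k\eps,(k+1)\eps]$, $k\in\Z$. The expectation over $\omega_{x,i}$ is then at most
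\[
4\eps\,S_{\rho_i}(\eps/\la)\sum_{k\ge0}\frac b{k^2\eps^2+b^2}\le(4+2\pi)\,S_{\rho_i}(\eps/\la).
\]

2. We adapt the argument of Bourgain and Klein \cite{BKl}. We may assume $|E|\le\sup_\omega\norm{H_{\la,\omega}}+1$ and $\eps$ small. Choose a linear form $\ell$ with $\ell(\xi)\ge\ell(x)+1$ for all $x\in\mathcal S\setminus\{\xi\}$. Evaluating $(H_\la-E)\psi$ at $y-\xi$ and using (U), we get
\[
\norm{\psi(y)}\le C\norm{(H_\la-E)\psi}+C\max_{x\in\mathcal S\setminus\{\xi\}}\norm{\psi(y-\xi+x)}.
\]
Each use of this inequality lowers $\ell$ by at least $1$. If $\psi$ is supported in $\La_L$, then $O(L)$ iterations give $\norm\psi\le e^{C_1L}\norm{(H_\la-E)\psi}$.

Let $Q=\chi_{[E-\eps,E+\eps]}(H_\la)$. Let $Q'$ be the projection onto the vectors in the range of $Q$ that vanish on $\La_{L+r}\setminus\La_{L-r}$. Then $Q-Q'$ has rank $O(L)$. Vectors in the range of $Q'$ are annihilated by $[H_\la,\chi_{\La_L}]$, so $\norm{\chi_{\La_L}Q'}\le\eps e^{C_1L}$. Therefore
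\[
|\La_L|\,\nu_\la([E-\eps,E+\eps])=\E\Tr(\chi_{\La_L}Q\chi_{\La_L})\le CL+n|\La_L|\eps^2e^{2C_1L}.
\]
Take $L=\lfloor|\log\eps|/2C_1\rfloor$.
\end{proof}

\section{Slow transport implies tameness}\label{appB}

\begin{proof}[Proof of Lemma \ref{slow}]
Write $H=H_\la$ and $m(t)=\E\norm{\langle X\rangle^{p/2}e^{-itH}g(H)\chi_0}_2^2$. Taking adjoints and using covariance shows that $m$ is even. The hypothesis gives
\begin{equation}\label{avg}
\frac1T\int_0^Tm(t)\,dt\le C\log^\gamma(2+T)\qquad(T\ge1).
\end{equation}
The expectation in (T2) is at most $L^{-p/2}m(t)^{1/2}$. By the Cauchy--Schwarz inequality, the integral in (T2) is at most $CTL^{-p/2}\mathcal M_\la(p,g,2T)^{1/2}\le CT^2L^{-72/\alpha}$. This proves (T2). Condition (T3) follows from Lemma~\ref{dos}(2).

For (T1), let $I\ni E$ be an open interval whose closure lies in the interior of $\{g=1\}$. Let $E'\in I$, $T\ge e$ and $\delta=1/T$. From \eqref{arctan} and $\arctan(u/\delta)=\int_0^\infty e^{-\delta t}\sin(tu)\,\frac{dt}t$ we obtain
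\[
P_{E',\la}=f(H)+\phi_\delta(H-E')g(H)-\frac1\pi\int_1^\infty e^{-\delta t}\sin(t(H-E'))\,g(H)\,\frac{dt}t,
\]
where
\[
f(u)=\chi_{(-\infty,E']}(u)(1-g(u))+g(u)\Big(\frac12-\frac1\pi\int_0^1e^{-\delta t}\sin(t(u-E'))\,\frac{dt}t\Big).
\]
We bound the three terms separately.

The function $f$ has $C^2$ norm bounded uniformly in $E'$ and $\delta$. By Jackson's theorem it is within $CL^{-2}$, on the spectrum, of a polynomial of degree at most $L/r$. Hence $\norm{\theta_Lf(H)\chi_0}_2^2\le CL^{-4}$.

Since $|\phi_\delta(u)|\le\min(1,\delta/|u|)$, Lemma~\ref{dos}(2) gives
\[
\E\norm{\phi_\delta(H-E')g(H)\chi_0}_2^2\le C\,\nu_\la([E'-\sqrt\delta,E'+\sqrt\delta])+C\delta\le\frac C{\log T}.
\]

For the last term we use Minkowski's inequality, split the integral dyadically, and apply \eqref{avg}. Its root mean square norm between $\theta_L$ and $\chi_0$ is at most
\[
L^{-p/2}\int_1^\infty e^{-t/T}m(t)^{1/2}\,\frac{dt}t\le CL^{-p/2}\sum_{k\ge0}e^{-2^k/T}(k+1)^{\gamma/2}\le CL^{-p/2}(\log T)^{1+\gamma/2}.
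\]

Altogether,
\[
\E\norm{\theta_LP_{E',\la}\chi_0}_2^2\le C\Big(L^{-4}+\frac1{\log T}+L^{-p}(\log T)^{\gamma+2}\Big).
\]
Choose $\log T=L^{p/(\gamma+3)}$. Since $p/(\gamma+3)>2$, this gives (T1).
\end{proof}

\end{document}
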